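\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Writing Arbitrary Domain Patterns in a Vibrated Granular Layer with One Weak Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weak subharmonic signal is known to control the position of an interface in a vibrated granular layer. We prove, within the order parameter model near the period-doubling threshold, that the same signal can control the entire domain pattern. It suffices that the cell be large and that the phase lag of the response vary across it, however slightly, with a single generic extremum. Modulation of the phase of the signal then writes any prescribed pattern, with any number, shape and topology of domains, and holds it indefinitely. The amplitude is constant and can be arbitrarily small. One signal works for all initial states containing a patch of each phase.
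\end{abstract}

\maketitle

Vibrated granular layers are among the simplest driven media in which patterns and their defects can be produced and studied one at a time \cite{rev}. At large acceleration, a flat layer driven at frequency $f$ undergoes period doubling. It can then move in either of two phases, which differ by a shift of one driving period \cite{melo}. Domains of these phases are separated by interfaces. Aranson {\it et al.} \cite{exp} showed experimentally that a weak additional signal of frequency $f/2$ displaces an interface, whose position $X$ obeys
\begin{equation}
\frac{dX}{dt}=-X/\tau+V_0\sin(\Phi-\Phi_0).
\label{old}
\end{equation}
Here $\Phi$ is the phase of the signal, $V_0$ is proportional to its amplitude, and the first term is due to the recoil of the plate. The second term was predicted from an order parameter model \cite{atv,blair}, and the effect has since been used to transport grains \cite{moon}. In these studies the signal sets a single coordinate.

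Richer control of fronts has been obtained with fields that are shaped in space to suit the target \cite{shaped}, and trains of magnetic walls have been shifted together by uniform pulses \cite{kim}. In reaction-diffusion equations, bounded controls on the boundary can reach certain steady states \cite{bound}. A few forcing modes can bring such a system close to any state, provided their amplitudes may be arbitrarily large \cite{large}. This route is closed in a granular layer, where a subharmonic component of 4--5\% of the primary drive already destroys the flat state \cite{exp}.

In this Letter we prove that one weak signal of constant amplitude can write an arbitrary domain pattern and keep it in place. Only the phase $\Phi$ is varied in time. The cell is the same for all targets, and the layer need not be observed. To our knowledge, such control by a weak signal has not been established for any bistable medium.

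The mechanism can be seen from Eq.~(\ref{old}). In a uniform cell all interfaces advance into the same phase with the same speed, and reversing the signal undoes the displacement. Suppose instead that $\Phi_0$ depends on position, for instance because the plate flexes slightly, and detune the signal so that $\Phi=2\pi\Delta f\,t$. Without recoil, an interface then oscillates with displacement $\mp(V_0/2\pi\Delta f)\cos(\Phi-\Phi_0)$, the sign depending on its orientation. Inserting this into the velocity $\pm V_0\sin(\Phi-\Phi_0)$ and averaging gives, to leading order, the drift
\begin{equation}
\bar V=\frac{V_0^2}{4\pi\Delta f}\,\frac{d\Phi_0}{dX},
\label{drift}
\end{equation}
which is the same for both orientations. A closed cycle of the signal thus produces a motion that no constant signal can. More elaborate cycles produce further motions, as in the control of inhomogeneous spin ensembles \cite{li}. We shall show that they approximate all possible motions.

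We use the model of Refs.~\cite{atv,blair} for the complex amplitude $\psi$ of the subharmonic oscillations,
\begin{equation}
\partial_t\psi=\sigma\psi^*-(1-i\omega)\psi+(1+i\beta)\nabla^2\psi-|\psi|^2\psi+q\,g\,e^{i\Phi},
\label{gl}
\end{equation}
with no-flux boundary conditions. Here $\sigma$ is the primary drive, $\omega$ the detuning and $\beta$ the dispersion. Our only addition is the fixed complex profile $g$ of the coupling to the signal. The amplitude $q$ and phase $\Phi$ refer to the total subharmonic vibration of the plate, including recoil, which we take to be imposed by the shaker.

Period doubling sets in when $\delta^2\equiv\sqrt{\sigma^2-\omega^2}-1$ becomes positive. Write $\psi=\delta e^{i\phi}(A+iB)$ with $\sin2\phi=\omega/\sigma$, put $q=\delta^3\gamma$, and count $\Phi$ from $\phi$. For $\omega\beta<1$ we measure time in units of $\delta^{-2}$ and let $L$ be the size of the cell in units of the interface width $\sqrt{1-\omega\beta}/\delta$. As $\delta\to0$, Eq.~(\ref{gl}) reduces to
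\begin{equation}
\partial_tA=L^{-2}\nabla^2A+A-A^3+\gamma c,\qquad
c=\alpha({\bf x})\sin[\Phi(s)-\Phi_0({\bf x})],
\label{ac}
\end{equation}
where $\alpha e^{-i\Phi_0}=i(1+i\omega)g$. This reduction is justified at the end of the Letter. The position ${\bf x}=(x,y)$ now ranges over a fixed bounded, connected cell $\Omega$ with a smooth wall. In the slow time $s=3\gamma t/(\sqrt2L)$, the normal velocity of an interface is $c$ to leading order.

We assume that $\alpha>0$ and $\Phi_0$ are real analytic in $\Omega$ and continuous up to the wall. We also assume that every line of steepest descent of $\Phi_0$ stays in $\Omega$ and ends at one nondegenerate minimum, ${\bf x}=0$. (A maximum is treated by replacing $\Phi$ with $\pi-\Phi$.) Normalize $\alpha(0)=1$, $\Phi_0(0)=0$, and let $r=|{\bf x}|$ and ${\bf k}=\nabla\alpha(0)$. In the principal axes, $\Phi_0=Q+C+O(r^4)$, where $Q=(\lambda_1x^2+\lambda_2y^2)/2$ and $C$ is cubic. We call the cell {\it generic} if $\lambda_1\ne\lambda_2$ and all four coefficients of the cubic form
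\begin{equation}
T({\bf x})=C+2({\bf k}\cdot{\bf x})Q-\tfrac12r^2\,{\bf k}\cdot\nabla Q
\label{T}
\end{equation}
are nonzero. An example is the unit disc with $\alpha=1$ and $\Phi_0=\nu[x^2+2y^2+(x+y)^3/20]$, for any $\nu>0$. Our main result is the following.

{\it In a generic cell, choose any two disjoint nonempty compact sets $P_+,P_-\subset\Omega$ and any $\rho>0$. There exist a smooth function $\Phi(s)$, periodic after some time $s_1$, and a constant $K$ with the following property. Let $K/L\le\gamma\le1/K$. Suppose that initially $|A|\le1.05$ everywhere, $A\ge0.95$ on some disc of radius $\rho$ in $\Omega$, and $A\le-0.95$ on another. Then the solution of Eq.~(\ref{ac}) satisfies}
\begin{equation}
A\ge0.8\ \ {\rm on}\ P_+,\qquad A\le-0.8\ \ {\rm on}\ P_-\qquad\text{for all } s\ge s_1.
\label{main}
\end{equation}
{\it This remains true if any forcing smaller than $\gamma/K$ is added to Eq.~(\ref{ac}). For each such $\gamma$ and $L$, it also holds for Eq.~(\ref{gl}) with $\omega\beta<1$ and sufficiently small $\delta$, the initial conditions being imposed on $A-\omega B$.}

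In the last statement the initial data range over any fixed bounded set in a Sobolev norm specified below. The sets $P_\pm$ may fill the cell except for arbitrarily thin strips along the desired interfaces and the wall. The signal does not depend on where the two initial discs are. Both phases must be present, since for $\gamma\alpha<3/8$ a state with $A\ge1/2$ everywhere keeps this property forever. Some asymmetry of the cell is also necessary, since in a uniform circular cell a concentric pattern stays concentric.

The proof has three parts. We first show that cycles of the signal generate every motion of sharp interfaces. We then use such interfaces as barriers that confine the solution of Eq.~(\ref{ac}). Finally we pass to Eq.~(\ref{gl}).

An element of an interface is specified by its position and its normal ${\bf n}=(\cos\theta,\sin\theta)$, directed from the plus phase to the minus phase. These elements form the space $\Sigma=\Omega\times S^1$. Let ${\bf e}=d{\bf n}/d\theta$. If the normal velocity is $F({\bf x},\theta)$, the elements move along the rays
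\begin{equation}
\dot{\bf x}=F{\bf n}+F_\theta{\bf e},\qquad\dot\theta=-{\bf e}\cdot\nabla F,
\label{rays}
\end{equation}
where the dot means $d/ds$. These are Hamilton's equations for $F|{\bf p}|$ with ${\bf p}=|{\bf p}|{\bf n}$, and the remaining equation is $d\ln|{\bf p}|/ds=-{\bf n}\cdot\nabla F$. The commutator of two such motions is generated by the Poisson bracket $[F,G]|{\bf p}|$, where
\begin{equation}
[F,G]=(F{\bf n}+F_\theta{\bf e})\cdot\nabla G-(G{\bf n}+G_\theta{\bf e})\cdot\nabla F.
\label{br}
\end{equation}
The signal supplies $c=a\sin\Phi-b\cos\Phi$, with $a=\alpha\cos\Phi_0$ and $b=\alpha\sin\Phi_0$. The first bracket, $[a,b]=\alpha^2{\bf n}\cdot\nabla\Phi_0$, is responsible for the drift (\ref{drift}).

Let ${\cal L}$ be the Lie algebra generated by $a$ and $b$. We claim that {\it in a generic cell ${\cal L}$ is dense in $C^\infty(\Sigma)$}. Dense algebras are known for other families of generators \cite{dense}. Here there are only two generators, and both are isotropic.

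Expand each element of ${\cal L}$ in powers of ${\bf x}$ at fixed $\theta$, and let ${\cal G}$ be the linear span of the lowest-order terms. The bracket of terms of degrees $m$ and $m'$ has degree $m+m'-1$. Hence ${\cal G}$ is closed under (\ref{br}), and each nonzero homogeneous element of ${\cal G}$ is the lowest-order term of an element of ${\cal L}$. We begin by showing that ${\cal G}$ contains all polynomials in $x,y,n_x,n_y$.

The generators give $1,Q\in{\cal G}$. For any function $\chi$ on $\Sigma$ one has $[a,a\chi]=a\dot\chi$, the derivative being taken along the rays of $a$. The ray leaving the origin in the direction ${\bf n}$ is ${\bf x}=s{\bf n}+s^2[({\bf k}\cdot{\bf n}){\bf n}-{\bf k}/2]+O(s^3)$. Along it, $b/a=\tan\Phi_0=s^2Q({\bf n})+s^3T({\bf n})+O(s^4)$. Therefore $[a,[a,[a,b]]]=6T({\bf n})$ at the origin, and $T({\bf n})\in{\cal G}$.

Put $w=\cos2\theta$, $Z_\pm=\lambda_1xn_x\pm\lambda_2yn_y$ and $D=(1-w^2)\,d/dw$. For a polynomial $\varphi(w)$, Eq.~(\ref{br}) gives
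\begin{align}
[\varphi,Q]&=(\varphi-2w\varphi_w)Z_++2\varphi_wZ_-,\label{b1}\\
[\varphi,Z_+]&=\tfrac12(\lambda_1+\lambda_2)\varphi+(\lambda_1-\lambda_2)(\tfrac12w\varphi+D\varphi),\label{b2}\\
[\varphi Z_\pm,Z_+]&=(\lambda_1-\lambda_2)(D\varphi)Z_\pm.\label{b3}
\end{align}
By Eq.~(\ref{b1}), $Z_+\in{\cal G}$. For $\varphi=w^j$, the coefficient of $w^{j+1}$ in Eq.~(\ref{b2}) is $(\lambda_1-\lambda_2)(\frac12-j)\ne0$, so all $w^j\in{\cal G}$. Equation (\ref{b1}) then yields the three elements
\[
2Z_--wZ_+,\qquad4wZ_--3w^2Z_+,\qquad6w^2Z_--5w^3Z_+.
\]
Applying Eq.~(\ref{b3}) to the first gives $w^2Z_+\in{\cal G}$, and the second then gives $wZ_-\in{\cal G}$. Applying Eq.~(\ref{b3}) to these two gives $(w-w^3)Z_+$ and $(1-w^2)Z_-$. The third element therefore reduces to $6Z_--5wZ_+$, which is independent of the first. Thus $Z_\pm$ and $wZ_\pm$ lie in ${\cal G}$. So do $xn_x$, $u\equiv{\bf x}\cdot{\bf n}$ and $wu$.

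The cubic form supplies the odd harmonics. Write $T({\bf n})=n_xR(w)+n_yS(w)$ with $R$ and $S$ linear. The numbers $R(\pm1)$ and $S(\pm1)$ are the four coefficients of $T$. For any function $\chi(\theta)$ and any polynomials $R,S$ we have
\begin{equation}
[\chi,wu]=w\chi,\qquad[n_xR+n_yS,\,xn_x]=n_x(R+DR)+n_yDS.
\label{odd}
\end{equation}
The first identity allows us to multiply by polynomials in $w$. Eliminating between $T$ and $[T,xn_x]$, we obtain $n_x\Delta,\,n_y\Delta\in{\cal G}$, where $\Delta=R\,DS-S(R+DR)$. In a generic cell $\Delta(\pm1)=-R(\pm1)S(\pm1)\ne0$.

By Eq.~(\ref{odd}), the polynomials $\varphi(w)$ with $n_x\varphi\in{\cal G}$ form an ideal that is invariant under $D$. Its generator $\varphi_0$ divides $(1-w^2)\,d\varphi_0/dw$, so it can vanish only at $w=\pm1$. Since it also divides $\Delta$, it is a constant. The same argument applies to $n_y$. Hence ${\cal G}$ contains all odd harmonics of $\theta$. It then contains $[n_x,Q]=\lambda_1x$, $[n_y,Q]=\lambda_2y$, and $v\equiv{\bf x}\cdot{\bf e}=-[x,y]$.

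In the variables $u,v,\theta$ the bracket reads
\begin{equation}
[F,G]=FG_u-GF_u+F_\theta G_v-G_\theta F_v+v(F_uG_v-G_uF_v).
\end{equation}
In particular $[v,G]=-G_\theta$. Applied to the powers of $w$, this supplies the remaining harmonics $\sin2j\theta$. It also shows that ${\cal G}$ contains $Q+Q_{\theta\theta}/4=(\lambda_1+\lambda_2)(u^2+v^2)/4$. From now on $\varphi$ and $\chi$ are arbitrary trigonometric polynomials, with complex coefficients allowed, and a prime means $d/d\theta$. We have
\begin{align}
[\varphi,u^2+v^2]&=2(\varphi u+\varphi'v),\label{c1}\\
[\varphi u+\varphi'v,\,\chi u+\chi'v]&=(\varphi''\chi'-\varphi'\chi'')v,\label{c2}\\
[\chi v,\,\varphi u^jv^l]&=(l\chi'\varphi-\chi\varphi')u^jv^l,\label{c3}\\
[u^2,\,\varphi u^jv^l]&=(j+2l-2)\varphi u^{j+1}v^l,\label{c4}\\
[uv,\,\varphi u^jv^l]&=(l-1)\varphi u^jv^{l+1}-\varphi'u^{j+1}v^l.\label{c5}
\end{align}
Every integer is a sum of two distinct nonzero integers. Equations (\ref{c1}) and (\ref{c2}), applied to exponentials, therefore give all $\varphi v$ and then all $\varphi u$.

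For any monomial $u^jv^l$ it is now enough to obtain the coefficients of the form $\varphi'$. The constant coefficient follows from Eq.~(\ref{c3}) with $\varphi=1/\chi=e^{i\theta}$. In degree two, $[\chi v,u^2+v^2]=2\chi'v^2$ gives all $\varphi v^2$, and hence $u^2$. The remaining terms come from $[\chi u,u^2]=\chi u^2$ and $[\chi u,v^2]=\chi v^2+2\chi'uv$.

Suppose that all terms of degree $m\ge2$ have been obtained. Equation (\ref{c4}) gives all terms of degree $m+1$ that contain $u$, except $\varphi u^3$. Equation (\ref{c5}) gives $\varphi v^{m+1}$ when $j=0$, and $\varphi'u^3$ when $(j,l)=(2,0)$. By induction, ${\cal G}$ contains all polynomials.

This information concerns only the center of the cell. We extend it to the whole cell by contracting the cell onto its center. If ${\cal L}$ were not dense, the Hahn--Banach theorem would give a nonzero distribution $\mu$, compactly supported in $\Sigma$, with $\langle\mu,G\rangle=0$ for all $G\in{\cal L}$. Fix $F\in{\cal L}$. Let $G^s$ be the value of $G|{\bf p}|$ after time $s$ along a ray of $F$, divided by the initial $|{\bf p}|$, so that $\partial_sG^s=[F,G]^s$. As long as the rays from the support of $\mu$ stay in $\Sigma$, the function $\langle\mu,G^s\rangle$ is analytic in $s$. All its derivatives vanish at $s=0$, so it vanishes identically. The transported distribution $G\mapsto\langle\mu,G^s\rangle$ is thus again nonzero and annihilates ${\cal L}$.

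For $F=-[a,b]$ the rays are $\dot{\bf x}=-\alpha^2\nabla\Phi_0$. We may therefore assume that $\mu$ is supported arbitrarily close to the circle $r=0$. Next choose $F=-u+O(r^2)$ in ${\cal L}$, which is possible because $u\in{\cal G}$. Its rays satisfy $\dot{\bf x}=-{\bf x}+O(r^2)$, $\dot\theta=O(r)$ and $d\ln|{\bf p}|/ds=1+O(r)$. Hence, as $s\to\infty$, the limits
\begin{equation}
{\bf x}_*=\lim e^s{\bf x}(s),\qquad\theta_*=\lim\theta(s),\qquad J=\lim e^{-s}|{\bf p}(s)|/|{\bf p}(0)|
\end{equation}
exist. The convergence is uniform for complex initial data near the circle, so it holds with all derivatives. Since ${\bf x}_*={\bf x}+O(r^2)$ and $\theta_*=\theta+O(r)$, these are coordinates near the circle, and $J>0$.

If $G\in{\cal L}$ has lowest-order term $G_m$ of degree $m$, then $e^{(m-1)s}G^s\to JG_m({\bf x}_*,\theta_*)$. It follows that $J\mu$ annihilates all polynomials in ${\bf x}_*$, $\cos\theta_*$ and $\sin\theta_*$. These are dense, so $\mu=0$. This contradiction proves the claim.

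To turn brackets into a signal we use Theorem~3 of Agrachev and Sarychev \cite{as}. Let $Y_1,Y_2$ be smooth vector fields, bounded with all their derivatives. Consider the flow generated, on a finite time interval, by a time-dependent linear combination of finitely many of these fields and their iterated commutators. The theorem states that it can be approximated by the flow of $h_1(s)Y_1+h_2(s)Y_2$ for suitable scalar controls $h_1,h_2$. The approximation is uniform in time and holds on any compact set with any given number of derivatives.

We apply this to the ray fields of $a$ and $b$, cut off outside the region of interest. By the density of ${\cal L}$ and a partition of unity in time, the rays of any smooth $F({\bf x},\theta,s)$ can be approximated in this sense. An arbitrarily small change in $L^1$ makes $(h_1,h_2)$ smooth, nowhere zero, and equal to $(1,0)$ near both ends of the interval. After a change of the time variable, $(h_1,h_2)=(\sin\Phi,-\cos\Phi)$. Only the phase needs to be modulated, and such signals can be joined smoothly.

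Now prescribe any smooth motions of finitely many simple closed oriented curves inside $\Omega$. Different curves may intersect, provided they never share a point at which their normals coincide. Their elements then form disjoint curves in $\Sigma$, so one function $F$ gives each curve its prescribed normal velocity. We conclude that {\it a single $\Phi(s)$ makes all these curves, moving with normal velocity $c$, follow the prescribed motions arbitrarily closely in $C^2$}, up to a reparametrization of time. This conclusion applies to any medium whose interfaces obey the local law $V=V_0({\bf x})\sin[\Phi-\Phi_0({\bf x})]$ in a generic cell.

The real interfaces have surface tension, may merge, and start from unknown positions. We avoid following them by introducing auxiliary curves, which we call guards. A plus guard will enclose only the plus phase, and a minus guard only the minus phase.

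Let $10\ell$ be smaller than the distance between $P_+$ and $P_-$ and than their distances from the wall. Cover $P_\pm$ by discs of radius $\ell/2$ centered in $P_\pm$, with $N$ discs in total. Choose finitely many small disjoint discs, called sites, such that every disc of radius $\rho$ in $\Omega$ contains a site in its interior. In each site mark $N$ distinct points, one for each covering disc. Give each point the sign of its covering disc and a destination within $\ell/2$ of the center of that disc, all destinations being distinct. For any one site, the discs of radius $\ell$ around its plus destinations cover $P_+$, and similarly for $P_-$.

In the {\it writing stage} the marked points move to their destinations along smooth paths without collisions, which is possible in any connected planar domain. Each point carries a circle. The circles have a common radius, so small that they start inside the sites and remain disjoint and inside $\Omega$. On arrival they all inflate together to radius $3\ell$. In the {\it holding stage}, circles around the destinations inflate together from radius $2\ell$ to $3\ell$.

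Orient the plus circles outward and the minus circles inward. Two circles of the same sign have equal radii and distinct centers, so their normals differ wherever they meet. Circles of opposite sign never meet, since their destinations are more than $9\ell$ apart. Each stage is therefore realized by a signal. We let $\Phi(s)$ consist of the writing signal, of duration $s_1$, followed by endless repetitions of the holding signal.

In each stage the guards start as these circles and move with normal velocity $c-\eta$ (plus guards) or $c+\eta$ (minus guards). For accurate enough signals and a small enough constant $\eta>0$, they remain smooth simple curves within $\ell/4$ of the planned circles and away from the wall. None of these choices depends on $\gamma$ or $L$.

We now show that the guards confine the phases, using a comparison function of the type introduced in Refs.~\cite{fm}. Let $d({\bf x},s)$ be the signed distance to a plus guard, positive inside. Flatten it smoothly and monotonically to constants outside a thin tube around the guard. With $t$ counted from the start of the stage, put
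\begin{equation}
W=U(Ld-\xi)+\tfrac12\gamma(c-\eta)-\zeta,\qquad
\zeta=0.1\,e^{-t/2},\qquad\xi=2.4\,(1-e^{-t/2}),
\label{W}
\end{equation}
where $U(z)=\tanh(z/\sqrt2)$. Near the wall we replace $c$ in Eq.~(\ref{W}) by a smooth function with zero normal derivative that differs from $c$ by less than $\eta/4$. Then $W$ satisfies the boundary condition.

Consider the residual ${\cal R}=\partial_tW-L^{-2}\nabla^2W-W+W^3-\gamma c$. We have $U''+U-U^3=0$ and $U'=(1-U^2)/\sqrt2$. Near the guard, $|\nabla d|=1$ and $\partial_sd=c-\eta+O(d)$. Elsewhere $U'$ and $U''$ are exponentially small in $L$. The terms of first order in $\gamma$ combine to
\[
\tfrac32\gamma(c-\eta)(1-U^2)+\tfrac12\gamma(c-\eta)(3U^2-1)-\gamma c=-\gamma\eta.
\]
Allowing for the modification at the wall and using $d\xi/dt=12\zeta$, we find
\begin{equation}
{\cal R}\le-\tfrac34\gamma\eta+\zeta\left(\tfrac32-3\tilde W^2-12U'\right)+O(\gamma^2+L^{-1}),
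\end{equation}
where $\tilde W$ lies between $W$ and $W+\zeta$. The expression in parentheses is negative for small $\gamma$. Indeed, $|\tilde W|\ge0.79$ where $|U|\ge0.9$, and $12U'>1.6$ where $|U|<0.9$. For $K/L\le\gamma\le1/K$ the last term is $O(\gamma/K)$. For large $K$, therefore, ${\cal R}<-\gamma\eta/2$. Thus $W$ is a subsolution, even in the presence of an extra forcing smaller than $\gamma/K$.

Suppose that at the start of a stage $A\ge-1.05$ everywhere, and $A\ge0.95$ on a disc that contains the guard in its interior. For large $K$ we have initially $W<0.95$ everywhere and $W<-1.05$ outside that disc. The maximum principle gives $A\ge W$ throughout the stage. At points inside the guard and at least $\ell/4$ from it, this means $A\ge0.85$ at all times. At the end of the stage $\zeta<0.01$, so $A\ge0.97$ at such points and $A\ge-1.03$ everywhere. Applying the same argument to $-A$ gives the corresponding bounds for minus guards.

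The initial disc of the plus phase contains a site, and so does the initial disc of the minus phase. We use the plus guards of the first site and the minus guards of the second. At the end of the writing stage, $|A|\le1.03$ everywhere, and $\pm A\ge0.97$ on the discs of radius $2.5\ell$ around the destinations of these guards. These bounds imply the starting conditions for the holding stage. That stage restores the same bounds at its end, and meanwhile keeps $\pm A\ge0.85$ on the discs of radius $\ell$, which cover $P_\pm$. Induction over the holding stages proves Eq.~(\ref{main}).

It remains to return to Eq.~(\ref{gl}), which has no maximum principle. Fix $\gamma$ and $L$. In the scaled variables, $\Psi=(A,B)$ obeys exactly
\begin{equation}
\partial_t\Psi=\delta^{-2}M\Psi+(A,-B)-|\Psi|^2\Psi+(E_1,E_2),\qquad
M=\begin{pmatrix}-\kappa&\beta\kappa-2\omega\\-\beta\kappa&-2-\kappa\end{pmatrix},
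\end{equation}
where $E_1+iE_2=\gamma ge^{i\Phi}$. On an eigenfunction of $-L^{-2}\nabla^2$ with eigenvalue $\Lambda$, one has $\kappa=\delta^2\Lambda/(1-\omega\beta)$.

The matrix $M$ has trace $-2(1+\kappa)$ and determinant $2(1-\omega\beta)\kappa+(1+\beta^2)\kappa^2$, so it is stable for $\kappa>0$. As $\kappa\to0$ its eigenvalues are $-(1-\omega\beta)\kappa+O(\kappa^2)$ and $-2+O(\kappa)$. As $\kappa\to\infty$ those of $M/\kappa$ tend to $-1\pm i\beta$. Consequently $\|e^{tM/\delta^2}\|\le C_1e^{-C_2\Lambda t}$ with positive constants independent of $\delta$. Moreover, for $t>0$,
\begin{equation}
e^{tM/\delta^2}\to e^{-\Lambda t}\,\Pi\quad(\delta\to0),\qquad\Pi(A,B)=(A-\omega B,0).
\end{equation}
Since $E_1-\omega E_2=\gamma c$, the limiting equation is Eq.~(\ref{ac}), with initial value $A-\omega B$.

We measure $\Psi$ by the $L^2$ norm of $(1-\nabla^2)^{3/4}\Psi$, which controls the maximum of $|\Psi|$ in two dimensions. By the bound above, both linear propagators are uniformly bounded in this space and map $L^2$ into it with norm $O(1+t^{-3/4})$. Their difference tends to zero in the latter operator norm, uniformly on compact intervals of $t>0$. The cubic term is locally Lipschitz from this space to $L^2$, and the solution of Eq.~(\ref{ac}) is bounded. Duhamel's formula and the Gronwall inequality with an integrable kernel \cite{henry} then give $\Psi\to(A,0)$. The convergence is uniform on compact intervals of $t>0$ and on bounded sets of initial data.

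At the end of each stage, parabolic smoothing bounds the norm of the solution of Eq.~(\ref{ac}) by a fixed constant. That solution also meets the starting conditions of the next stage with a margin of $0.02$. For small $\delta$, therefore, $\Psi$ returns to a fixed bounded set of admissible initial data. Repeating the comparison on overlapping intervals of two stages, with the same $\delta$, proves Eq.~(\ref{main}) for all $s\ge s_1$.

In summary, the weak subharmonic signal that positions one interface can, in a large and slightly nonuniform cell, determine the whole domain pattern. Modulation of its phase erases an unknown initial pattern, writes a prescribed one, and holds it against surface tension and small perturbations.

The result is theoretical, and it has two limitations. For the full model it is proved only near the period-doubling threshold with $\omega\beta<1$, so it does not cover decorated interfaces. The proof also gives no useful bound on $K$ or on the duration of the signal, and we expect both to grow rapidly with the complexity of the target. The elementary step, the orientation-independent drift (\ref{drift}), could be tested with the detuning technique of Ref.~\cite{exp} in a cell with a nonuniform phase lag.

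\end{document}
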